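# Minimum Routing-Cost Spanning Trees of Hypercubes and Hamming Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When all traffic in a network is routed along one spanning tree, the tree should keep the sum of all pairwise distances small. Dobrynin, Entringer, and Gutman conjectured in 2001 that the binomial tree minimizes this sum among the spanning trees of the hypercube. The binomial tree is known to be locally optimal under single edge swaps.

We prove the conjecture. More generally, we determine the minimum routing cost and all optimal spanning trees of the Hamming network for every dimension and every alphabet size. We also find an optimal tree when each coordinate direction has its own edge length. The proof adapts the swap analysis that Friedrich et al. [ICALP 2022] developed for trees of large routing cost, and combines it with an inequality for percolation on trees.

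## 1 Introduction

A spanning tree connects a network with as few links as possible, but it forces detours. The *Minimum Routing-Cost Spanning Tree* problem [7] asks for a spanning tree with the smallest sum of pairwise distances. The problem is NP-hard [9], and optimal trees are difficult to identify even in highly symmetric networks.

The hypercube is a basic example. Its standard spanning tree, widely used for broadcasting, is the binomial tree: split the cube into two halves, connect them by one edge, and continue recursively at both endpoints. Dobrynin, Entringer, and Gutman [3] conjectured that no spanning tree of the hypercube has a smaller routing cost.

A proof has to exclude two kinds of competitors. A tree may accept detours in order to bundle traffic. It may also use only shortest paths from its root, but arrange them in a non-recursive way. In this work we show that neither helps, in hypercubes and in their analogues over larger alphabets.

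### 1.1 Model and Notation

Let $q\ge2$ and $k\ge0$. The *Hamming network* $H_{k,q}$ has the node set $V=\{0,\dots,q-1\}^k$ of size $n=q^k$. Two nodes are adjacent if they differ in exactly one coordinate, the *direction* of the edge. Thus $H_{k,2}$ is the hypercube. A *facet* in direction $i$ is a set $\{x\in V: x_i=b\}$.

For a tree $T$ and a set $X$ of its nodes, let $d_T(X,X)=\sum_{x,y\in X}d_T(x,y)$. The *routing cost* of a spanning tree is $d_T(V,V)$, which is twice its Wiener index.

**Splitting trees.** For $k=0$, the only splitting tree is a single node. For $k\ge 1$, a *splitting tree* with root $r$ is built as follows. Choose a direction $i$ and join $r$ to its $q-1$ neighbors in that direction. Each facet in direction $i$ contains exactly one of these $q$ nodes. Fill each facet with a splitting tree rooted at that node.

Different facets may choose their next direction differently. The *ordered* splitting tree uses the directions in the order $1,\dots,k$ everywhere. For $q=2$, every splitting tree is isomorphic to the binomial tree $B_k$.

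**Labeled trees.** Our swaps create several copies of a node, so we work in a larger class. A *labeled tree* for $H_{k,q}$ consists of:

- a finite tree $T$;
- a labeling $f\colon V_T\to V$ under which adjacent nodes have adjacent labels;
- a set $X\subseteq V_T$ of *terminals* that contains exactly one node with each label.

We identify a terminal with its label. Every spanning tree is a labeled tree with $X=V$.

Fix a root $r$. After renaming symbols, we may assume $f(r)=(0,\dots,0)$. We write $|v|$ for the depth of $v$, $v^-$ for its parent, and $T_v$ for the subtree rooted at $v$. For $v\ne r$, the direction of $v$ is the direction of $\{v^-,v\}$, and its *share* $w_v$ is the fraction of all terminals that lie in $T_v$. Counting the paths through each edge gives

$$d_T(X,X)=2n^2\,C(T),\qquad\text{where}\quad C(T):=\sum_{v\ne r}w_v(1-w_v). \tag{1}$$

We call $T$ *pruned* if all shares are positive and *balanced* if all shares are at most $\frac12$. If some share exceeds $\frac12$, moving the root to a deepest such node makes $T$ balanced. Deleting the nodes of share $0$ makes it pruned. Neither step changes $C(T)$.

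We call $T$ *straight* if no direction occurs twice on a path starting at the root. Splitting trees are straight. Finally, let

$$C_k:=\frac{k(q-1)}{q}-\frac{1-q^{-k}}{q}.$$

### 1.2 Related Work

Routing-cost trees were introduced by Hu [7]. Suitable shortest-path trees give a 2-approximation [12, 5], and Wu et al. [13] gave a polynomial-time approximation scheme. Exact algorithms exist for special classes such as distance-hereditary graphs [1]. For recent bounds in terms of other graph parameters, see Du and Qi [4]. The Wiener index of the binomial tree is computed, for example, in [8].

Closest to our result is the work of Tchuente, Yonta, Nlong, and Denneulin [11]. As a step towards the conjecture of [3], they proved that the binomial tree cannot be improved by adding one hypercube edge and removing another edge of the resulting cycle. We are not aware of an earlier proof of global optimality.

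Our starting point is the paper of Friedrich, Gawendowicz, Lenzner, and Melnichenko [14]. They show that trees whose routing cost cannot be increased by a swap are stable in a social distancing game. Their argument writes the routing cost as a sum of edge loads, so that the effect of a swap depends only on the sizes of the subtrees attached to one cycle. Section 3.1 applies this accounting to minimization and performs many swaps at once.

From probability theory we use Harris's inequality [6]: for decreasing events in independent random bits, the probability that all occur is at least the product of their probabilities. Comparing a dependent process with percolation on a tree, as in Lemma 2, is a standard technique. Lemma 1 is related in spirit to the bounds of Lyons [10], which connect percolation on trees with quadratic energies of flows.

### 1.3 Our Contribution

Our main result is that every spanning tree $T$ of $H_{k,q}$ satisfies

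$$d_T(V,V)\ \ge\ 2n^2C_k=\frac{2n}{q}\bigl(k(q-1)n-n+1\bigr),$$

with equality exactly for splitting trees. The case $q=2$ proves the conjecture of [3]. Table 1 summarizes our results.

| Host network | Minimum routing cost | Optimal trees | Earlier result |
|---|---|---|---|
| Hypercube | $(k-1)4^k+2^k$ | exactly the splitting trees, all isomorphic to $B_k$ [T. 5] | $B_k$ is swap-optimal [11] |
| $H_{k,q}$ | $2n^2C_k$ | exactly the splitting trees [T. 5] | approximation [12, 13] |
| $H_{k,q}$ with lengths $\ell_1\ge\dots\ge\ell_k$ | $2n^2\frac{q-1}{q}\sum_i\ell_i(1-q^{-i})$ | include the ordered splitting tree [T. 6] | approximation [12, 13] |

*Table 1: Our results and the earlier results known to us.*

We first solve the problem for straight trees. We then show that swaps turn any tree into a straight one without increasing its cost.

## 2 Straight Trees

In a straight tree, the depth of a node equals the number of nonzero coordinates of its label. In particular, the root is a terminal. The sum of all shares is the average depth of a terminal, so

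$$C(T)=\frac{k(q-1)}{q}-\sum_{v\ne r}w_v^2. \tag{2}$$

We therefore need an upper bound on the sum of squared shares. We obtain it from a model in which the edges behave independently.

### 2.1 Percolation Bounds

In *$p$-percolation* on a rooted tree, every edge is open with probability $p$, independently of all others. Suppose that we select the highest-ranked terminal that is reachable from the root. The next lemma limits how much the paths selected in two independent samples can overlap.

**Lemma 1 (Two Samples).** *Let $T$ be a finite tree with root $r$, and let $X\ni r$ be a set of nodes with a total order $\prec$. Let $\frac12\le p<1$ and $\lambda=\frac{1-p}{p}$. In $p$-percolation, let $Y$ be the largest node of $X$ that is joined to $r$ by an open path. Put $\mu_v=\Pr[Y\in T_v]$ and $\Lambda=\sum_{u\in X}\lambda^{-|u|}$.*

1. *We have $\displaystyle\Bigl(1+\frac1\lambda\Bigr)\sum_{v\ne r}\lambda^{|v|}\mu_v^2\le1-\frac1\Lambda$.*
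2. *If equality holds and the largest node of $X$ lies in $T_v$ for a child $v$ of $r$, then $\mu_v=p$.*

*Proof of (1).* Let $F=\sum_{v\ne r}\lambda^{|v|}\mu_v^2$. Let $Y'$ be the node selected in a second, independent sample, and let $K$ be the depth of the lowest common ancestor of $Y$ and $Y'$. We evaluate $\mathbb E[\lambda^K]$ in two ways.

Since $\Pr[K\ge j]=\sum_{|v|=j}\mu_v^2$, we have

$$\mathbb E[\lambda^K]=1-\sum_{j\ge1}(\lambda^{j-1}-\lambda^j)\Pr[K\ge j]=1-\Bigl(\frac1\lambda-1\Bigr)F. \tag{3}$$

Let $\rho_u=\Pr[Y=u]$. These probabilities sum to $1$, so Cauchy–Schwarz gives $\sum_{u\in X}\lambda^{|u|}\rho_u^2\ge1/\Lambda$. Separating the case $Y=Y'$ and using the symmetry of the two samples, we get

$$\mathbb E[\lambda^K]\ge\frac1\Lambda+2\,\mathbb E\bigl[\lambda^K\mathbf 1_{Y'\prec Y}\bigr]. \tag{4}$$

By (3) and (4), it suffices to prove $\mathbb E[\lambda^K\mathbf 1_{Y'\prec Y}]\ge F$.

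Fix $v\ne r$. Let $A$ be the largest node of $X\cap T_v$ that is joined to $v$ by an open path, with $A=\bot$ if there is none. Let $B$ be the largest node of $X\setminus T_v$ that is joined to $r$ by an open path once the path from $r$ to $v^-$ is declared open. The variables $A$ and $B$ and the states of the edges between $r$ and $v$ depend on disjoint edge sets, so they are independent.

Define $\pi(u)=\Pr[B\prec u]$ and $\pi(\bot)=0$. We have $Y\in T_v$ exactly if the path from $r$ to $v$ is open, $A\neq\bot$, and $B\prec A$. Hence

$$\mu_v=p^{|v|}\,\mathbb E[\pi(A)].$$

Let $E_v$ be the event that all of the following hold:

- $Y\in T_v$;
- in the second sample, $\{v^-,v\}$ is the first closed edge on the path from $r$ to $v$;
- $Y'\prec Y$.

Under the first two conditions, $Y=A$, and $Y'$ is the second sample's copy of $B$. Therefore

$$\Pr[E_v]=p^{|v|}\cdot p^{|v|-1}(1-p)\cdot\mathbb E[\pi(A)^2]\ \ge\ \lambda\mu_v^2. \tag{5}$$

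The events $E_v$ are pairwise disjoint, because on $E_v$ the edge $\{v^-,v\}$ is the first edge between $r$ and $Y$ that is closed in the second sample. Moreover, $Y'\notin T_v$ on $E_v$, so $K\le|v|-1$. As $\lambda\le1$, we conclude

$$\mathbb E\bigl[\lambda^K\mathbf 1_{Y'\prec Y}\bigr]\ge\sum_{v\ne r}\lambda^{|v|-1}\Pr[E_v]\ge F. \qquad\square$$

*Proof of (2).* Equality in the lemma forces equality in (5), so $\pi(A)$ is almost surely constant. With positive probability, $A$ is the largest node of $X$, and then $\pi(A)=1$. Thus the constant is $1$ and $\mu_v=p$. $\square$

In a labeled tree, many edges refer to the same coordinate. The next lemma shows that this dependence can only make it harder to reach a given set of nodes.

**Lemma 2 (Decoupling).** *Let $T$ be a subtree of a straight labeled tree that contains the root, and let $U$ be a set of its nodes. Let $z_1,\dots,z_k$ be independent bits with $\Pr[z_i=1]=p$, and call an edge of direction $i$ active if $z_i=1$. Then the probability that an active path joins $r$ to $U$ is at most the probability that an open path joins $r$ to $U$ in $p$-percolation.*

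*Proof.* Let $N_v$ be the event that an active path joins $v$ to $U\cap T_v$. Let $\theta_v$ be the probability of the corresponding event in $p$-percolation. We show $\Pr[N_v]\le\theta_v$ by induction from the leaves. If $v\in U$, both sides equal $1$.

Otherwise, $N_v$ is the union, over the children $u$ of $v$, of the increasing events $\{z_{i(u)}=1\}\cap N_u$, where $i(u)$ is the direction of $u$. By straightness, $N_u$ does not depend on $z_{i(u)}$. Applying Harris's inequality to the complements gives

$$\Pr[N_v]\le1-\prod_u\bigl(1-p\Pr[N_u]\bigr)\le1-\prod_u(1-p\,\theta_u)=\theta_v. \qquad\square$$

### 2.2 Optimal Straight Trees

Both lemmas concern binary choices. To use them for a larger alphabet, we first fix one nonzero symbol per coordinate at random. The factor $\lambda^{|v|}$ in Lemma 1 then becomes the probability that $v$ is compatible with this choice.

**Theorem 3 (Straight Trees).** *Let $T$ be a pruned straight labeled tree for $H_{k,q}$.*

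1. *We have $\sum_{v\ne r}w_v^2\le\frac1q\bigl(1-\frac1n\bigr)$, and hence $C(T)\ge C_k$.*
2. *Equality holds if and only if $f$ is an isomorphism from $T$ onto a splitting tree with root $f(r)$.*

*Proof of (1).* Let $h(u)$ be the sum of $w_v$ over all nodes $v\neq r$ on the path from $r$ to $u$, including $u$. For a uniformly random terminal $x$, we have $\mathbb E[h(x)]=\sum_{v\ne r}w_v^2$.

Put $p=\frac{q-1}{q}$, so that $\lambda=\frac1{q-1}$ and $1+\frac1\lambda=q$. We generate $x$ in two steps. First choose $s\in\{1,\dots,q-1\}^k$ uniformly. Then choose independent bits $z_i$ with $\Pr[z_i=1]=p$, and set $x_i=z_is_i$.

Let $T^s$ consist of the nodes $v$ with $f(v)_i\in\{0,s_i\}$ for all $i$. By straightness, $T^s$ is a subtree containing $r$, and $\Pr[v\in T^s]=\lambda^{|v|}$. Its terminal set $X^s$ has $\binom kj$ elements of depth $j$. Therefore

$$\sum_{u\in X^s}\lambda^{-|u|}=\sum_{j}\binom kj(q-1)^j=n.$$

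Fix $s$ and order $X^s$ so that $h$ is nondecreasing. Define $Y$ and $\mu^s_v$ for $T^s$ as in Lemma 1. The terminal $x$ lies in $X^s$, and its path to the root is active. Lemma 2, applied to $\{u\in X^s:h(u)\ge t\}$, yields $\Pr[h(x)\ge t\mid s]\le\Pr[h(Y)\ge t]$ for every $t$. Thus

$$\mathbb E[h(x)\mid s]\le\mathbb E[h(Y)]=\sum_{v\in T^s\setminus\{r\}}w_v\mu_v^s\le\frac12\sum_{v\in T^s\setminus\{r\}}\Bigl(\lambda^{-|v|}w_v^2+\lambda^{|v|}(\mu^s_v)^2\Bigr). \tag{6}$$

We average over $s$ and apply Lemma 1 with $\Lambda=n$. This gives

$$\sum_{v\ne r}w_v^2\le\frac12\sum_{v\ne r}w_v^2+\frac1{2q}\Bigl(1-\frac1n\Bigr),$$

which is the first claim. The bound on $C(T)$ follows from (2). $\square$

*Proof of (2).* We use induction on $k$. The case $k=0$ is trivial, so let $k\ge1$ and suppose that equality holds. Then, for every $s$, both Lemma 1 and the last step of (6) are tight. The latter means that $w_v=\lambda^{|v|}\mu_v^s$ for all $v\in T^s\setminus\{r\}$.

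Since $T$ is pruned, $h$ is positive outside the root. Hence the largest node of $X^s$ lies in $T_v$ for some child $v$ of $r$. By part (2) of Lemma 1, $w_v=\lambda p=\frac1q$. Let $i$ be the direction of $v$. By straightness, all terminals of $T_v$ lie in the facet $\{x_i=s_i\}$. There are $n/q$ of them, so they form the entire facet.

Facets in different directions intersect, whereas the subtrees of different children are disjoint. Hence the direction $i$ is the same for all $s$. As $s_i$ varies, we find $q-1$ children of $r$ whose subtrees have the facets $\{x_i=b\}$, $b\ne0$, as their terminal sets.

Remove the edges between $r$ and these children. This leaves one pruned straight labeled tree for each of the $q$ facets in direction $i$. For the component of $r$, note that each of its nodes has a terminal with $x_i=0$ in its subtree, so its own label also has $i$-th coordinate $0$.

Let $F_b$ be the sum of squared shares of the tree for facet $b$, measured relative to that facet. By part (1),

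$$\sum_{v\ne r}w_v^2=\frac{q-1}{q^2}+\frac1{q^2}\sum_{b=0}^{q-1}F_b\le\frac{q-1}{q^2}+\frac1{q^2}\Bigl(1-\frac qn\Bigr)=\frac1q\Bigl(1-\frac1n\Bigr).$$

Equality forces all $q$ trees to be extremal. By induction they are splitting trees, and so is $T$. Conversely, the same computation shows inductively that every splitting tree attains equality. $\square$

## 3 General Trees

We now allow a direction to repeat on a path from the root. We remove such repetitions by swaps and then derive our main results.

### 3.1 Straightening by Swaps

Suppose that a path changes coordinate $i$ and later changes it again. We can cut off the subtree below the second change and reattach it by a route that sets coordinate $i$ correctly at once. This saves an edge, but it also separates traffic that was bundled before. As in [14], both effects depend only on the shares along the rerouted path. We make all swaps below one edge simultaneously, which lets the new routes share edges with each other.

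**Lemma 4 (Straightening).** *Let $T$ be a pruned balanced labeled tree that is not straight. Then there is a pruned balanced labeled tree $T'$ with a smaller sum of terminal depths and $C(T')\le C(T)$. If $C(T')=C(T)$, then some node of $T'$ has two children with the same direction and different shares.*

*Proof.* Let $v\neq r$ be a deepest node whose direction $i$ occurs again on an edge of $T_v$. By this choice, no downward path starting at $v$ repeats a direction. Put $a=f(v)_i$ and $o=f(v^-)_i$, and let $I$ be the set of the other $q-2$ symbols.

Let $S$ be the set of nodes of $T_v$ that can be reached from $v$ without using direction $i$. Let $R$ be the nonempty set of nodes outside $S$ whose parent lies in $S$. All labels in $S$ have $i$-th coordinate $a$. For $u\in R$, all labels in $T_u$ have $i$-th coordinate $f(u)_i\ne a$.

For $u\in S$, let $w_u^b$ be the fraction of all terminals that lie in $T_u$ and have $x_i=b$. If $u\in T_v$ has distance $l$ from $v$, the terminals of $T_u$ agree with $f(u)$ in the $l$ distinct directions between $v$ and $u$. Hence

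$$w_u^b\le q^{-l-1}\quad\text{for }u\in S,\qquad\qquad w_u\le q^{-l}\quad\text{for }u\in R. \tag{7}$$

**The swaps.** Remove $S$ and all edges incident to it. Then proceed as follows.

1. For every symbol $b$, insert a copy $S^b$ of the subtree on $S$, with the $i$-th coordinate of all labels set to $b$. The terminals of $S$ are placed in $S^a$.
2. Identify each $u\in R$ with the copy of $u^-$ in $S^{b}$, where $b=f(u)_i$.
3. For $b\ne o$, join the copy of $v$ in $S^b$ to $v^-$. Identify the copy of $v$ in $S^o$ with $v^-$.
4. Delete all nodes of share $0$.

Identified nodes have equal labels, so at most one of them is a terminal. The result $T'$ is therefore a pruned labeled tree.

The new edge above the copy of $u$ in $S^b$ has share $w_u^b\le w_u$, and all retained edges keep their shares. Thus $T'$ is balanced. The terminals below $R$ move closer to the root, and all other terminals keep their depth.

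**The change in cost.** The edges above the nodes of $R$ disappear, and $S^o$ has no top edge. Every other edge above a node of $S$ is split into its copies. By (1),

$$C(T)-C(T')=\sum_{u\in R}w_u(1-w_u)+w_v^o(1-w_v^o)-\sum_{u\in S}\ \sum_{b\ne b'}w_u^bw_u^{b'}, \tag{8}$$

where the last sum runs over ordered pairs of symbols. To distribute this sum among the rerouted terminals, define

$$\kappa_u^o=2(w_u-w_u^o),\qquad\qquad\kappa_u^b=2w_u^a+\sum_{b'\in I\setminus\{b\}}w_u^{b'}\quad\text{for }b\in I.$$

Then $\sum_{b\ne b'}w_u^bw_u^{b'}=\sum_{b\ne a}w_u^b\kappa_u^b$.

Consider a terminal $x\in T_v$ with $b=x_i\ne a$. Let $v=u_0,u_1,\dots,u_j$ be the path from $v$ towards $x$ up to its node $u_j\in R$, and set

$$g(x)=1-w_{u_j}-\sum_{l=0}^{j-1}\kappa^b_{u_l}+\mathbf 1_{b=o}\,(1-w_v^o).$$

Equation (8) becomes $C(T)-C(T')=\frac1n\sum_xg(x)$, summed over these terminals. We show that every summand is nonnegative, using

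$$\sum_{l=1}^{j-1}(q-1)q^{-l-1}=\frac1q-q^{-j}.$$

**Case $b=o$.** By (7), we have $\kappa^o_{u_l}\le2(q-1)q^{-l-1}$ and $w_{u_j}\le q^{-j}$. Thus

$$w_{u_j}+\sum_{l=1}^{j-1}\kappa^o_{u_l}<\frac2q.$$

Since $T$ is balanced and $w_v^o>0$, we also have $\kappa_v^o+w_v^o=2w_v-w_v^o<1$. Therefore $g(x)>1-\frac2q\ge0$.

**Case $b\in I$.** Here $q\ge3$. By (7), $\kappa^b_{u_l}\le(q-1)q^{-l-1}$ for all $0\le l<j$. Hence

$$w_{u_j}+\sum_{l=1}^{j-1}\kappa^b_{u_l}\le\frac1q\qquad\text{and}\qquad g(x)\ge1-\frac1q-\kappa_v^b\ge0.$$

This proves $C(T')\le C(T)$.

**Equality.** Since $R$ is nonempty and $T$ is pruned, there is at least one rerouted terminal $x$. If $C(T')=C(T)$, then $g(x)=0$. This requires $b=x_i\in I$ and

$$1-\frac1q=\kappa_v^b\le w_v^a+w_v-w_v^b<\frac1q+\frac12.$$

It follows that $q=3$. Then $\kappa_v^b=2w_v^a$, so $w_v^a=\frac13$ and $0<w_v^b\le\frac12-\frac13$. The copies of $v$ in $S^a$ and $S^b$ are children of $v^-$ with direction $i$ and different shares. $\square$

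### 3.2 Optimal Spanning Trees

We can now prove our main result.

**Theorem 5 (Minimum Routing Cost).** *Let $q\ge2$ and $k\ge1$.*

1. *Every labeled tree for $H_{k,q}$ satisfies $C(T)\ge C_k$. In particular, every spanning tree has routing cost at least $2n^2C_k$.*
2. *A spanning tree attains this bound if and only if it is a splitting tree.*
3. *The minimum Wiener index of a spanning tree of the $k$-dimensional hypercube is $(k-1)2^{2k-1}+2^{k-1}$. Up to isomorphism, only the binomial tree $B_k$ attains it.*

*Proof of (1).* Make $T$ balanced and pruned, and apply Lemma 4 as long as the tree is not straight. The sum of terminal depths decreases in every step, so the process ends with a pruned straight tree $T^*$. By Lemma 4 and Theorem 3, $C(T)\ge C(T^*)\ge C_k$. The statement on spanning trees follows from equation (1). $\square$

*Proof of (2).* Splitting trees attain the bound by Theorem 3. Conversely, let $T$ be a spanning tree with $C(T)=C_k$, rooted so that it is balanced. Then all steps of the above process preserve the cost, and $T^*$ is a splitting tree by Theorem 3.

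In a splitting tree, the children of a node that have the same direction arise in the same split, so they have equal shares. By the last statement of Lemma 4, $T^*$ cannot be the result of a cost-preserving step. Hence no step was made and $T=T^*$. $\square$

*Proof of (3).* For $q=2$, the Wiener index of a splitting tree is $n^2C_k=\frac12\bigl((k-1)n^2+n\bigr)$, and every splitting tree is isomorphic to $B_k$. $\square$

Because Theorem 5 holds for all labeled trees, it also bounds the load carried by any subset of the directions. This solves the problem for direction-dependent edge lengths.

**Theorem 6 (Edge Lengths).** *Let $T$ be a rooted spanning tree of $H_{k,q}$, and let $L_i$ be the sum of $w_v(1-w_v)$ over its nodes of direction $i$.*

1. *For every set $J$ of $j\ge1$ directions, $\sum_{i\in J}L_i\ge C_j$.*
2. *If the edges of direction $i$ have length $\ell_i$, where $\ell_1\ge\dots\ge\ell_k\ge0$, then the minimum routing cost is $2n^2\,\frac{q-1}{q}\sum_{i=1}^k\ell_i(1-q^{-i})$. It is attained by the ordered splitting tree.*

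*Proof of (1).* Contract all edges of $T$ whose direction is not in $J$. The coordinates in $J$ are constant on each contracted component, and we use them as its label.

Fix values $\omega$ for the coordinates outside $J$, and let $V_\omega$ be the set of the $q^j$ nodes that take these values. They lie in distinct components, which we declare to be the terminals. This gives a labeled tree for $H_{j,q}$.

Let $w_v^\omega$ be the fraction of $V_\omega$ that lies in $T_v$. By Theorem 5, the sum of $w_v^\omega(1-w_v^\omega)$ over all nodes $v$ with direction in $J$ is at least $C_j$. The average of $w_v^\omega$ over $\omega$ is $w_v$. Since $t\mapsto t(1-t)$ is concave, the claim follows by averaging. $\square$

*Proof of (2).* Put $\ell_{k+1}=0$ and $C_0=0$. The routing cost of $T$ is $2n^2\sum_i\ell_iL_i$. By part (1),

$$\sum_{i=1}^k\ell_iL_i=\sum_{j=1}^k(\ell_j-\ell_{j+1})\sum_{i\le j}L_i\ge\sum_{j=1}^k(\ell_j-\ell_{j+1})\,C_j=\sum_{i=1}^k\ell_i\,(C_i-C_{i-1}).$$

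We have $C_i-C_{i-1}=\frac{q-1}{q}(1-q^{-i})$. The ordered splitting tree has $(q-1)q^{i-1}$ nodes of direction $i$, each with share $q^{-i}$. Hence it satisfies $L_i=C_i-C_{i-1}$ for all $i$ and attains the bound. $\square$

## 4 Conclusion

We determined all minimum routing-cost spanning trees of Hamming networks, which proves the binomial tree conjecture for the hypercube. This also identifies the social optima of the Network Creation Game with host network $H_{k,q}$ [2] when edges are expensive. The social cost of a network $G$ in that game is $\alpha|E_G|+d_G(V,V)$. For $\alpha\ge2n^2C_k$, one additional edge costs at least as much as the entire routing cost of a splitting tree, so the optima are exactly the splitting trees.

Our proof does not cover products of cliques of different sizes, because the estimates in Lemma 4 can fail when a smaller alphabet is used below a larger one. Is it optimal there to split the directions in order of increasing alphabet size? It would also be interesting to determine the optimal trees of grids and tori, and to decide whether every swap-minimal spanning tree of the hypercube has routing cost close to the optimum.

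## References

[1] E. Dahlhaus, P. Dankelmann, W. Goddard, H. C. Swart. MAD trees and distance-hereditary graphs. *Discrete Appl. Math.* 131, 2003.

[2] E. D. Demaine, M. Hajiaghayi, H. Mahini, M. Zadimoghaddam. The price of anarchy in cooperative network creation games. *STACS*, 2009.

[3] A. A. Dobrynin, R. Entringer, I. Gutman. Wiener index of trees: theory and applications. *Acta Appl. Math.* 66, 2001.

[4] Z. Du, X. Qi. The average distance of spanning trees in terms of independence number. arXiv:2605.04725, 2026.

[5] R. C. Entringer, D. J. Kleitman, L. A. Székely. A note on spanning trees with minimum average distance. *Bull. Inst. Combin. Appl.* 17, 1996.

[6] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56, 1960.

[7] T. C. Hu. Optimum communication spanning trees. *SIAM J. Comput.* 3, 1974.

[8] K. V. Iyer, K. R. Uday Kumar Reddy. Wiener index of binomial trees and Fibonacci trees. arXiv:0910.4432, 2009.

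[9] D. S. Johnson, J. K. Lenstra, A. H. G. Rinnooy Kan. The complexity of the network design problem. *Networks* 8, 1978.

[10] R. Lyons. Random walks, capacity and percolation on trees. *Ann. Probab.* 20, 1992.

[11] M. Tchuente, P. M. Yonta, J.-M. Nlong II, Y. Denneulin. On the minimum average distance spanning tree of the hypercube. *Acta Appl. Math.* 102, 2008.

[12] R. T. Wong. Worst-case analysis of network design problem heuristics. *SIAM J. Algebraic Discrete Methods* 1, 1980.

[13] B. Y. Wu, G. Lancia, V. Bafna, K.-M. Chao, R. Ravi, C. Y. Tang. A polynomial-time approximation scheme for minimum routing cost spanning trees. *SIAM J. Comput.* 29, 1999.

[14] T. Friedrich, H. Gawendowicz, P. Lenzner, A. Melnichenko. Social distancing network creation. *ICALP*, 2022. arXiv:2204.10423.
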